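\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amscd,amsmath,mathrsfs}

\renewcommand{\le}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}
\newcommand{\cc}{\mathscr}
\newcommand{\bb}{\mathbf}
\newcommand{\op}{\mathrm{op}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem*{theo}{\sc Theorem}
\theoremstyle{definition}
\newtheorem*{defs}{\sc Definition}
\newtheorem*{conv}{\sc Convention}
\newtheorem*{ex}{\sc Example}

\begin{document}

\title{Spectral objects and the K-theory of d\'erivateurs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Garkusha's theorem that Quillen's
$K$-theory of an abelian category, or of a subcategory to which the
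resolution theorem applies, is a retract of the $K$-theory of its
d\'erivateur. The original argument depends on Neeman's $K$-theory of
triangulated categories. This is replaced by a lemma on long exact
sequences and one explicit simplicial homotopy. From $K$-theory only
the classical additivity, delooping and resolution theorems for exact
categories are used.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The aim of this note is to give an elementary proof of Garkusha's
comparison theorem for the $K$-theory of
d\'erivateurs~\cite[Theorem~7.1]{G}.

An exact category $\cc E$ determines a d\'erivateur $\bb D^b(\cc E)$,
whose value on a finite poset $I$ is the bounded derived category
$D^b(\cc E^I)$. Maltsiniotis~\cite{M} and Garkusha~\cite{G} attach to
it a space $K(\bb D^b(\cc E))$. Placing objects in degree zero defines
a map
   $$K(\rho):K(\cc E)\longrightarrow K(\bb D^b(\cc E))$$
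from Quillen's $K$-theory.

\begin{theo}[Garkusha]
Let $\cc A$ be a small abelian category and $\cc E\subseteq\cc A$ a
full exact subcategory closed under extensions. Assume that

$(1)$ if an epimorphism of $\cc A$ has source and target in $\cc E$,
then its kernel is in $\cc E$;

$(2)$ each object of $\cc A$ has a finite left resolution by objects
of $\cc E$.

\noindent
Then there is a map $p:K(\bb D^b(\cc E))\to K(\cc E)$ such that
$p\circ K(\rho)$ is homotopic to the identity. Hence $K_n(\cc E)$ is a
direct summand of $K_n(\bb D^b(\cc E))$ for all $n\geq0$.
\end{theo}

The proof in~\cite{G} changes to a $Q$-construction, maps it to
Neeman's $K$-theory of the triangulated category $D^b(\cc A)$, and
passes by cohomology to a space $K(Gr^b\cc A)$ made of graded objects.
The difficulty lies in the last step, Neeman's theorem that
$K(\cc A)\to K(Gr^b\cc A)$ is a homotopy equivalence. This is
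established in the two long papers~\cite{N}; see~\cite{N1} for a
survey. We know of no earlier proof of Garkusha's theorem that avoids
it. The theorem of the heart in Barwick's form~\cite{B} is not a
substitute, since it computes the source of the comparison map from
Waldhausen $K$-theory and gives no map out of $K(\bb D^b(\cc E))$.

We keep the idea of Neeman and Garkusha of passing to cohomology. The
cohomology of a filtered complex is a spectral object in the sense of
Cartan--Eilenberg~\cite[XV.7]{CE} and Verdier~\cite[II.4]{V}, and
spectral objects form a simplicial category $\cc H.$ containing
$S.\cc A$. The new point is that, to obtain a left inverse, one need
not determine the homotopy type of $|i.\cc H.|$. Each $\cc H_n$ is an
\emph{exact} category, so one can map further, to its $K$-theory:
   $$|i.S.\cc E|\longrightarrow|i.S.\bb D^b(\cc E)|\longrightarrow
     |i.\cc H.|\longrightarrow\Omega|i.S.\cc H.|.$$
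In the last space ordinary additivity is available. It allows us to
remove the nonzero cohomological degrees one at a time, and shows that
the composite is a homotopy equivalence. Truncating degree by degree
is familiar from the theorem of the heart~\cite{N1,B}, and the
simplicial techniques are Waldhausen's~\cite{W}.

The paper~\cite{G} also proves a weak form of additivity for
d\'erivateurs, since superseded by the theorems of
Cisinski--Neeman~\cite{CN} and Coley~\cite{C}. We use no form of
additivity for d\'erivateurs, and we take only definitions
from~\cite{G}.

\section{The $S.$-construction}

\subsection{Notations}
All categories are small. We write $\Delta^n=\{0<\cdots<n\}$, and
$\Ar\Delta^n$ for the set of pairs $(i,j)$ with $0\le i\le j\le n$,
ordered componentwise. The value of a diagram $X$ at $(i,j)$ is
$X_{ij}$. The groupoid of isomorphisms of a category $\cc C$ is
$i\cc C$, and its nerve is $i.\cc C$. Each dot marks a simplicial
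direction, and $|-|$ is the realization in all directions.

\begin{conv}
Passing to equivalent subcategories, we assume that $\cc A$ and
$\cc E$ have a single zero object. Kernels and cokernels in $\cc A$
are chosen once and for all, those of zero maps being identities.
Exactness in a category of diagrams always means termwise exactness.
\end{conv}

For an exact category $\cc C$, let $S_n\cc C$ be the exact category of
functors $X:\Ar\Delta^n\to\cc C$ such that
   $$0\to X_{ij}\to X_{ik}\to X_{jk}\to0$$
is exact whenever $i\le j\le k$. Precomposition makes $S.\cc C$ a
simplicial exact category. The space $|i.S.\cc C|$ is connected,
because $S_0\cc C=0$, and $K(\cc C)=\Omega|i.S.\cc C|$ is Quillen's
$K$-theory space~\cite[\S1.9]{W}.

\subsection{The d\'erivateur of an exact category}
The category $D^b(\cc E^I)$ is obtained from the category of bounded
cochain complexes in $\cc E^I$ by inverting the quasi-isomorphisms.
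Its objects are thus $I$-diagrams of bounded complexes, and maps of
posets act by precomposition. A square of complexes is cocartesian in
$\bb D^b(\cc E)$ when it is a homotopy pushout, that is, when the map
between the cones of its rows is a quasi-isomorphism (see~\cite{M} and
Keller's appendix to it).

Following~\cite[\S3]{G}, let $S_n\bb D^b(\cc E)$ be the full
subcategory of $D^b(\cc E^{\Ar\Delta^n})$ on those $X$ for which every
$X_{jj}$ is zero in $D^b(\cc E)$ and the square
   $$\begin{CD}
      X_{ij}@>>>X_{ik}\\
      @VVV@VVV\\
      X_{jj}@>>>X_{jk}
     \end{CD}$$
is cocartesian for $i<j<k$. For $i=j$ or $j=k$ it is cocartesian
automatically, two parallel sides being identities. So, if we put
$C_{ijk}=\cone(X_{ij}\to X_{ik})$, both maps in
   \begin{equation}\label{zigzag}
    C_{ijk}\longrightarrow C_{jjk}\longleftarrow X_{jk}
   \end{equation}
are quasi-isomorphisms for all $X\in S_n\bb D^b(\cc E)$ and all
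$i\le j\le k$.

\begin{defs}
$K(\bb D^b(\cc E))=\Omega|i.S.\bb D^b(\cc E)|$, with the zero complex
as base point. The map $K(\rho)$ is induced by the simplicial functor
$\rho:S.\cc E\to S.\bb D^b(\cc E)$ that regards each object of $\cc E$
as a complex concentrated in degree zero.
\end{defs}

\section{Simplicial preliminaries}

Here are the four classical results that we quote.

\begin{thm}[Additivity, {\cite[1.3.2, 1.4.2]{W}}]\label{add}
If $0\to F'\to F\to F''\to0$ is an exact sequence of exact functors
$\cc C\to\cc D$ between exact categories, then $F$ and $F'\oplus F''$
induce homotopic maps $|i.S.\cc C|\to|i.S.\cc D|$.
\end{thm}

Let $\cc C.$ be a simplicial exact category. As $S_0\cc C_n=0$ and
$S_1\cc C_n=\cc C_n$, the 1-skeleton of $|i.S.\cc C.|$ in the
$S.$-direction is the suspension of $|i.\cc C.|$. Its inclusion is
adjoint to a map
   $$e:|i.\cc C.|\longrightarrow\Omega|i.S.\cc C.|,$$
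which is natural for simplicial exact functors.

\begin{thm}[Delooping, {\cite[1.5.3]{W}}]\label{deloop}
For an exact category $\cc C$, the map
$e:|i.S.\cc C|\to\Omega|i.S.S.\cc C|$ is a homotopy equivalence.
\end{thm}

\begin{thm}[Resolution, {\cite[\S4]{Q}}]\label{res}
If $\cc E\subseteq\cc A$ is closed under extensions and satisfies
conditions $(1)$ and $(2)$ of the Introduction, then
$|i.S.\cc E|\to|i.S.\cc A|$ is a homotopy equivalence.
\end{thm}

\begin{lem}[{\cite[Lemma~5.2]{W1}}]\label{fib}
Let $X..\to Y..\to Z..$ be maps of bisimplicial sets with constant
composite. If, for each $n$, the space $|Z._n|$ is connected and
$|X._n|\to|Y._n|\to|Z._n|$ is a homotopy fibre sequence, then so is
$|X..|\to|Y..|\to|Z..|$.
\end{lem}

Recall also that a \emph{simplicial homotopy} between two maps of
simplicial objects $C.\to D.$ is a family of maps
$t_\alpha:C_n\to D_n$, indexed by the monotone maps
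$\alpha:\Delta^n\to\Delta^1$, such that
$\theta^*t_\alpha=t_{\alpha\theta}\theta^*$ for all
$\theta:\Delta^m\to\Delta^n$. The two constant values of $\alpha$ give
its two ends. Any functor applied degreewise preserves simplicial
homotopies.

\section{Spectral objects}

\begin{defs}
A (bounded) \emph{spectral object} $H$ of length $n$ in $\cc A$
consists of functors $H^r:\Ar\Delta^n\to\cc A$, $r\in\mathbb Z$,
almost all zero, and of maps
   $$\partial_{ijk}:H^r_{jk}\longrightarrow H^{r+1}_{ij},
     \qquad i\le j\le k.$$
These maps are required to be natural in the triple $(i,j,k)$, for the
componentwise order, and to make the sequences
   \begin{equation}\label{les}
    \cdots\to H^r_{ij}\to H^r_{ik}\to H^r_{jk}
    \xrightarrow{\partial_{ijk}}H^{r+1}_{ij}\to\cdots
   \end{equation}
exact. A morphism is a family of natural transformations commuting
with the maps $\partial_{ijk}$. The resulting category is denoted by
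$\cc H_n$. Its full subcategory of objects with $H^r=0$ for
$r\notin[a,b]$ is denoted by $\cc H_n^{[a,b]}$.
\end{defs}

If the sequences~\eqref{les} are only required to be complexes, one
gets an abelian category, with termwise kernels and cokernels. When
two terms of a short exact sequence in this category are spectral
objects, so is the third, by the long exact homology sequence. In
particular $\cc H_n$ and $\cc H_n^{[a,b]}$ are closed under
extensions, and hence are exact categories. Precomposition with
monotone maps makes $\cc H.$ and $\cc H.^{[a,b]}$ simplicial exact
categories. By definition,
   $$\cc H.^{[0,0]}=S.\cc A.$$

\begin{prop}\label{coh}
Cohomology in $\cc A$ defines a simplicial functor
$h:S.\bb D^b(\cc E)\to\cc H.$, and $h\rho$ is the inclusion
$S.\cc E\subseteq S.\cc A\subseteq\cc H.$.
\end{prop}

\begin{proof}
For $X\in S_n\bb D^b(\cc E)$ put $(hX)^r_{ij}=H^r(X_{ij})$. The
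maps~\eqref{zigzag} identify $H^r(X_{jk})$ with $H^r(C_{ijk})$. Let
$\partial_{ijk}$ be this identification followed by the boundary map
$H^r(C_{ijk})\to H^{r+1}(X_{ij})$ of the cone. The composites
$X_{ik}\to C_{ijk}\to C_{jjk}$ and $X_{ik}\to X_{jk}\to C_{jjk}$ are
equal, so~\eqref{les} is the long exact sequence of the cone of
$X_{ij}\to X_{ik}$. All maps used are natural in $(i,j,k)$. Thus $hX$
is a spectral object.

The functors $X\mapsto H^r(X_{ij})$ and $X\mapsto H^r(C_{ijk})$ are
defined on all diagrams of bounded complexes and invert
quasi-isomorphisms. They therefore descend to
$D^b(\cc E^{\Ar\Delta^n})$, together with the natural transformations
between them used above. This makes $h$ a functor. Simplicial
operators merely reindex the diagrams, so $h$ commutes with them
strictly. The formula for $h\rho$ holds by our convention on kernels
and cokernels.
\end{proof}

\section{The $K$-theory of spectral objects}

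Let $\cc R_n$ be the category of functors $F:\Ar\Delta^n\to\cc A$ such
that
   \begin{equation}\label{rex}
    F_{ij}\to F_{ik}\to F_{jk}\to0
   \end{equation}
is exact whenever $i\le j\le k$. This forces $F_{jj}=0$. For any
functor vanishing on the pairs $(j,j)$ the sequence~\eqref{rex} is a
complex, since $F_{ij}\to F_{jk}$ factors through $F_{jj}$. The long
exact homology sequence then shows that $\cc R_n$ is closed under
extensions in $\cc A^{\Ar\Delta^n}$. We obtain a simplicial exact
category $\cc R.$. Taking the top degree of a spectral object is a
simplicial exact functor
   $$q:\cc H.^{[a,b]}\longrightarrow\cc R.,\qquad qH=H^b.$$

\begin{lem}\label{contr}
The space $|i.S.\cc R.|$ is contractible.
\end{lem}

\begin{proof}
For $\alpha:\Delta^n\to\Delta^1$ and $F\in\cc R_n$ put
   $$(t_\alpha F)_{ij}=
     \begin{cases}
      F_{ij}&\text{if }\alpha(j)=0,\\
      0&\text{if }\alpha(j)=1.
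     \end{cases}$$
The pairs with $\alpha(j)=0$ form a downward closed subset of
$\Ar\Delta^n$, so the maps of $F$ make $t_\alpha F$ a functor. If
$\alpha(k)=0$, the sequence~\eqref{rex} for $t_\alpha F$ is the same
as for $F$. If $\alpha(k)=1$, it reads
$(t_\alpha F)_{ij}\to0\to0\to0$ and is again exact. Hence $t_\alpha$
is an endofunctor of $\cc R_n$, and it is clearly exact. We have
$\theta^*t_\alpha=t_{\alpha\theta}\theta^*$, and the constant maps
$\alpha$ give the identity and zero. Applying $i.S.$ to this
simplicial homotopy contracts $|i.S.\cc R.|$.
\end{proof}

In the next lemma $n$ is fixed. No compatibility with simplicial
operators is claimed or needed.

\begin{lem}\label{split}
Let $a<b$. There are exact functors
$\sigma:\cc R_n\to\cc H_n^{[a,b]}$ and
$\tau:\cc H_n^{[a,b]}\to\cc H_n^{[a,b-1]}$ and a natural exact
sequence
   \begin{equation}\label{ses}
    0\to\tau H\to H\xrightarrow{\ \pi\ }\sigma qH\to0,
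    \qquad H\in\cc H_n^{[a,b]}.
   \end{equation}
Moreover $q\sigma=\id$, $\tau\sigma=0$, and $\tau$ is the identity on
$\cc H_n^{[a,b-1]}$.
\end{lem}

\begin{proof}
For $F\in\cc R_n$ put $N_{ij}=\Ker(F_{0i}\to F_{0j})$. By~\eqref{rex}
the cokernel of the same map is $F_{ij}$. The kernel--cokernel
sequence of the composite $F_{0i}\to F_{0j}\to F_{0k}$ is therefore an
exact sequence
   $$0\to N_{ij}\to N_{ik}\to N_{jk}\to F_{ij}\to F_{ik}\to
     F_{jk}\to0.$$
Its middle map is $N_{jk}\subseteq F_{0j}\to F_{ij}$, which is natural
in $(i,j,k)$. This defines a spectral object $\sigma F$ with $N$ in
degree $b-1$, with $F$ in degree $b$, and zero elsewhere. If
$0\to F'\to F\to F''\to0$ is exact in $\cc R_n$, the snake lemma gives
an exact sequence
   $$0\to N'_{ij}\to N_{ij}\to N''_{ij}\to F'_{ij}\to F_{ij}$$
whose last map is a monomorphism. So $\sigma$ is exact.

Now let $H\in\cc H_n^{[a,b]}$. Define $\pi:H\to\sigma qH$ to be the
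identity in degree $b$, the map
   $$\partial_{0ij}:H^{b-1}_{ij}\longrightarrow
     \Ker(H^b_{0i}\to H^b_{0j})$$
in degree $b-1$, and zero elsewhere. These maps are natural in $(i,j)$
and in $H$, and they are epimorphisms by~\eqref{les}. We check that
they commute with the boundary maps. By naturality for
$(0,j,k)\le(i,j,k)$, the map $\partial_{ijk}$ of $H$ equals the
composite
   \begin{equation}\label{factor}
    H^r_{jk}\xrightarrow{\partial_{0jk}}H^{r+1}_{0j}
    \longrightarrow H^{r+1}_{ij}.
   \end{equation}
For $r=b-1$ this is exactly the required identity. For $r=b-2$ we need
$\partial_{0ij}\partial_{ijk}=0$. This follows from~\eqref{factor},
because $H^{b-1}_{0j}\to H^{b-1}_{ij}\to H^b_{0i}$ are consecutive
maps in~\eqref{les}. For all other $r$ the target is zero.

Put $\tau H=\Ker\pi$. It is a spectral object, since the other two
terms of~\eqref{ses} are, and it vanishes in degree $b$. The functor
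$\tau$ is exact by the $3\times3$ lemma. Finally $q\sigma=\id$ by
construction, $\pi$ is an isomorphism when $H=\sigma F$, and $\pi=0$
when $H^b=0$. This gives the last three assertions.
\end{proof}

\begin{ex}
An object of $\cc H_2$ is just a bounded long exact sequence. The
lemma cuts it at the term $H^{b-1}_{12}$, into the two pieces
   \begin{gather*}
    \cdots\to H^{b-1}_{01}\to H^{b-1}_{02}\to\Ker\partial_{012}\to0,\\
    0\to\operatorname{Im}\partial_{012}\to H^b_{01}\to H^b_{02}\to
    H^b_{12}\to0.
   \end{gather*}
\end{ex}

\begin{thm}\label{key}
The inclusion $S.\cc A\subseteq\cc H.$ induces a homotopy equivalence
   $$|i.S.S.\cc A|\longrightarrow|i.S.\cc H.|.$$
\end{thm}

\begin{proof}
(1) \emph{Removing the top degree.} Let $a<b$ and consider
   \begin{equation}\label{seq}
    |i.S.\cc H.^{[a,b-1]}|\longrightarrow|i.S.\cc H.^{[a,b]}|
    \xrightarrow{\ q\ }|i.S.\cc R.|.
   \end{equation}
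The composite is constant. For fixed $n$ the map
   $$(\tau,q):|i.S.\cc H_n^{[a,b]}|\longrightarrow
     |i.S.\cc H_n^{[a,b-1]}|\times|i.S.\cc R_n|$$
is a homotopy equivalence, with inverse induced by
$(G,F)\mapsto G\oplus\sigma F$. Indeed, by Lemma~\ref{split} one
composite comes from a functor isomorphic to the identity. The other
comes from $H\mapsto\tau H\oplus\sigma qH$, and is homotopic to the
identity by~\eqref{ses} and Theorem~\ref{add}.

Under this equivalence the $n$th level of~\eqref{seq} becomes the
inclusion of the first factor followed by the projection onto the
second. It is thus a homotopy fibre sequence with connected base. By
Lemma~\ref{fib}, \eqref{seq} is a homotopy fibre sequence too. Its
base is contractible by Lemma~\ref{contr}, so its first map is a
homotopy equivalence.

(2) \emph{Removing the bottom degree.} The formulas
   $$\check H^r_{ij}=H^{-r}_{n-j,\,n-i},\qquad
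     \check\partial_{ijk}=\partial_{n-k,\,n-j,\,n-i}$$
identify the exact category $\cc H_n^{[a,b]}(\cc A)^{\op}$ with
$\cc H_n^{[-b,-a]}(\cc A^{\op})$. The same reindexing identifies
$(S_m\cc C)^{\op}$ with $S_m(\cc C^{\op})$ for any exact category
$\cc C$. Hence the trisimplicial sets $i.S.\cc H.^{[a,b]}(\cc A)$ and
$i.S.\cc H.^{[-b,-a]}(\cc A^{\op})$ differ only by reversing the order
of the vertices in all three directions. Their realizations are
homeomorphic, compatibly with the inclusions of intervals. Step~(1)
for the abelian category $\cc A^{\op}$ now shows that
   $$|i.S.\cc H.^{[a+1,b]}|\longrightarrow|i.S.\cc H.^{[a,b]}|$$
is a homotopy equivalence for $a<b$.

(3) Spectral objects are bounded, so $|i.S.\cc H.|$ is the increasing
union of the subcomplexes $|i.S.\cc H.^{[-m,m]}|$, $m\geq0$. The first
of these is $|i.S.S.\cc A|$, and by steps (1) and (2) each is included
in the next by a homotopy equivalence. The theorem follows.
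\end{proof}

\section{The retraction}

\begin{proof}[Proof of Garkusha's theorem]
By Proposition~\ref{coh} and the naturality of $e$, the diagram of
pointed spaces
   $$\begin{CD}
      |i.S.\cc E|@>{\simeq}>>|i.S.\cc A|@>{e}>{\simeq}>
        \Omega|i.S.S.\cc A|\\
      @V{\rho}VV@VVV@VV{\simeq}V\\
      |i.S.\bb D^b(\cc E)|@>{h}>>|i.\cc H.|@>{e}>>\Omega|i.S.\cc H.|
     \end{CD}$$
commutes. The three marked maps are homotopy equivalences, by
Theorems~\ref{res}, \ref{deloop} and~\ref{key} respectively. So
$eh\rho$ is a homotopy equivalence. Let $v$ be a pointed homotopy
inverse of it, and put
   $$p=\Omega(veh):K(\bb D^b(\cc E))\longrightarrow K(\cc E).$$
Then $p\circ K(\rho)=\Omega(veh\rho)$ is homotopic to the identity.
Taking homotopy groups gives the assertion about $K_n$.
\end{proof}

\section{Concluding remarks}

Conditions $(1)$ and $(2)$ were used only to invert the upper left
arrow of the last diagram. For any exact functor $f$ from an exact
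category $\cc E$ to an abelian category $\cc A$, one can define $h$ by
taking the cohomology of $fX$. The same diagram then shows that $K(f)$
factors through $K(\rho)$ up to homotopy.

Theorem~\ref{key} concerns $|i.S.\cc H.|$ rather than $|i.\cc H.|$,
so the argument bypasses Neeman's theorem and does not reprove it. Nor
do we address Maltsiniotis's conjecture that $K(\rho)$ is a homotopy
equivalence, for which see~\cite{M,Mu,MR}.

\end{document}
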